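# A Short Proof of the Optimal Rates for Testing with Black-box Predictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kania, Chakraborty, Kennedy, Wasserman and Balakrishnan determined the sample size needed to detect a Gaussian mean with the help of $m$ black-box predictions. They treated arbitrary predictions of known accuracy and orthogonal predictions of unknown accuracy. We give a short, self-contained proof of both characterizations, with explicit constants. The two rates are the cases $p=1$ and $p=m$ of a single pair of bounds, obtained from one quadratic statistic and one product prior. We also show that their additional upper bound for non-orthogonal predictions requires a change in one definition, and we prove the corrected bound.

## 1 Introduction

Detecting a $d$-dimensional Gaussian mean of norm $\epsilon$ takes about $\sqrt d/\epsilon^2$ observations. Predictions of the mean can lower this cost by telling the test where to look. Kania et al. (2026), cited below as [K], quantified the gain. A test that knows how accurate the predictions are can merge them into one direction. A test that must adapt to $m$ orthogonal predictions pays an extra factor of up to $\sqrt m$.

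The proofs in [K] handle these two settings separately, with several tests, several priors and a number of imported results. Here we derive both from the same two propositions. Beyond Gaussian moments, we use only the inequalities of Chebyshev and Cauchy–Schwarz and the nearest point of a polyhedron.

**Outline.** Section 1.1 states the theorems, and Section 2 gives the two general bounds. Sections 3 and 4 deduce the oracle and adaptive rates. Section 5, which is not needed for those rates, concerns non-orthogonal predictions. Section 6 concludes. All remaining proofs are in the supplementary material.

**Notation.** The sample mean of $n$ observations is $X\sim P_\theta=\mathcal N(\theta,I_d/n)$. The predictions $\hat\theta_1,\dots,\hat\theta_m\in\mathbb R^d$ are fixed and nonzero. Their span $W$ has dimension $k$, and $\Pi$ is the orthogonal projection onto $W$. For $\epsilon\ge0$ and $r\in[0,\infty)^m$, put
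$$S_\epsilon=\{\theta:\|\theta\|=\epsilon\},\qquad B_r=\{\theta:\|\theta-\hat\theta_i\|\le r_i\text{ for all }i\}.$$
Norms are Euclidean, $1/0=\infty$ and $\inf\emptyset=\infty$.

### 1.1 Overview of main results

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. A test of $H_0:\theta=0$ is *valid* if its type-I error is at most $\alpha$. It is *powerful* on a set $\Theta$ if its type-II error is at most $\beta$ throughout $\Theta$. We call $\Theta$ *testable* if some valid test is powerful on it. Our constants are
$$C=\frac4{\sqrt\alpha}+\frac{24}\beta,\qquad c=\frac{(1-\alpha-\beta)^2}{24}.$$

The alternative with separation $\epsilon$ and accuracy vector $r$ is
$$\Theta(\epsilon,r)=\{\theta\in B_r:\|\theta\|\ge\epsilon\}.$$
Call $(\epsilon,r)$ *feasible* if $S_\epsilon\cap B_r\ne\emptyset$. For such a pair, define
$$\gamma_*(\epsilon,r)=\min_{\theta\in S_\epsilon\cap B_r}\|\Pi\theta\|,\qquad N_p(\epsilon,r)=\frac{\sqrt p}{\gamma_*^2(\epsilon,r)}\wedge\frac{\sqrt d}{\epsilon^2}.$$

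**Theorem 1 (Known accuracies).** *Let $k\le d/2$ and let $(\epsilon,r)$ be feasible. Then $\Theta(\epsilon,r)$ is testable if $n\ge CN_1(\epsilon,r)$, and is not testable if $n\le cN_1(\epsilon,r)$.*

**Unknown accuracies.** Now one test must serve all $r$ at once. Given a *separation curve* $r\mapsto\tilde\epsilon(r)$, the alternative is $\Theta(\tilde\epsilon)=\bigcup_r\Theta(\tilde\epsilon(r),r)$.

**Theorem 2 (Adaptive upper bound).** *Let the predictions be orthogonal, with $m\le d/2$. A single valid test is powerful on $\Theta(\epsilon,r)$ for every feasible pair with $n\ge CN_m(\epsilon,r)$.*

The matching lower bound concerns curves with the invariance introduced in [K]. We need it only for feasible pairs.

**Property 1.** *If $(\epsilon,r)$ and $(\epsilon,r')$ are feasible, $\gamma_*(\epsilon,r)=\gamma_*(\epsilon,r')$ and $\tilde\epsilon(r)=\epsilon$, then $\tilde\epsilon(r')=\epsilon$.*

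**Theorem 3 (Adaptive lower bound).** *Let the predictions be orthogonal, with $m\le d/2$, and let $\tilde\epsilon$ have Property 1. If $\Theta(\tilde\epsilon)$ is testable, then $n>cN_m(\tilde\epsilon(r),r)$ for every $r$ such that $(\tilde\epsilon(r),r)$ is feasible.*

These statements give Theorems 1–4 of [K]. Section 2.1 makes the translation and treats pairs that are not feasible.

**What is simpler.** The table compares the two proofs.

| Step | In [K] | Here |
|---|---|---|
| Oracle upper bound | Three tests, with the chi-squared rate cited | Proposition 1, in rank $1$ |
| Adaptive upper bound | A two-part statistic, with its signal minimized case by case | Proposition 1, in rank $m$ |
| Oracle lower bound | The Ingster–Suslina identity and sub-Gaussianity of the sphere | Proposition 2, with $p=1$ |
| Adaptive lower bound | The same tools, a second prior, and the convex ordering of hypergeometric and binomial laws | Proposition 2, with $p=m$ |

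The main saving is the prior. We place orthonormal vectors in a square array and choose one from each row. The likelihood ratio is then a product of independent averages, and its second moment can be read off exactly. This one construction produces the oracle term $1/\gamma_*^2$, the adaptive term $\sqrt m/\gamma_*^2$ and the prediction-free term $\sqrt d/\epsilon^2$.

### 1.2 Related work

The problem, the rates and Property 1 are due to [K], and we know of no other proof of these theorems. We keep several of their ideas: the accuracy constraints become linear on a sphere, a projection test is paired with a chi-squared test, and the hard alternatives have about $\sqrt m$ positive coordinates, with radii fitted to each alternative.

Quadratic tests and the second-moment method are classical (Baraud, 2002; Ingster and Suslina, 2003; Laurent, Loubes and Marteau, 2012). Testing a convex alternative through its nearest point is also standard; see Goldenshluger, Juditsky and Nemirovski (2015). Wei, Wainwright and Guntuboyina (2019) obtained the testing rate for the nonnegative orthant, the problem that underlies Theorem 3.

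Our prior is the *independent blocks prior* of sparse estimation (Johnstone, 2019; see also Ghosh et al., 2025). Addario-Berry et al. (2010) compute the second moment for a single block. For uniformly random supports, they reach the product formula in (B.2) as an upper bound, by negative association.

Our contribution is the reduction of all the rates to this one prior and one statistic.

## 2 Two bounds in the minimax framework

The first bound is proved in Appendix A and the second in Appendix B.

**Proposition 1.** *Let $M$ be a symmetric positive semidefinite matrix with largest eigenvalue $1$. There is a valid test that is powerful on the set of all $\theta$ satisfying*
$$n\,\theta^TM\theta\ge C\sqrt{\operatorname{Tr}M^2}\quad\text{or}\quad n\|\theta\|^2\ge C\sqrt d .$$

**Proposition 2.** *Let $k\le d/2$, let $v_1,\dots,v_p\in W$ be orthonormal, and let $0\le\gamma\le\epsilon$. Suppose that $\Theta$ contains every $\theta\in S_\epsilon$ for which $\Pi\theta$ has norm $\gamma$ and is a nonnegative combination of $v_1,\dots,v_p$. If $\Theta$ is testable, then*
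$$n>c\left(\frac{\sqrt p}{\gamma^2}\wedge\frac{\sqrt d}{\epsilon^2}\right).$$

### 2.1 Relation to the original statements

**Separation curves.** Theorems 2–4 of [K] are phrased through
$$\epsilon_{p,A}(r)=\inf\{\epsilon:(\epsilon,r)\text{ is feasible and }n\ge AN_p(\epsilon,r)\},$$
where $A$ is a constant, $p=1$ for the oracle and $p=m$ for adaptation. This infimum is positive because $N_p\ge\epsilon^{-2}$.

If $\tilde\epsilon(r)$ is finite and at least $2\epsilon_{p,C}(r)$, then some $\epsilon\le\tilde\epsilon(r)$ belongs to the defining set, and $\Theta(\tilde\epsilon(r),r)\subseteq\Theta(\epsilon,r)$. So our upper bounds show that $\tilde\epsilon\ge2\epsilon_{p,C}$ is sufficient.

Our lower bounds place $\tilde\epsilon(r)$ in the set defining $\epsilon_{p,c}(r)$. So $\tilde\epsilon(r)\ge\epsilon_{p,c}(r)$ is necessary whenever $(\tilde\epsilon(r),r)$ is feasible.

Feasibility is the standing convention for these theorems in [K], and the last inequality needs it. Indeed, the constant curve $(C\sqrt d/n)^{1/2}$ has Property 1 and a testable alternative. Yet for $m=1$ we have $\epsilon_{1,c}(0)\ge\|\hat\theta_1\|$, which can be arbitrarily large.

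**Disjoint sets.** Suppose that $\Theta(\epsilon,r)$ is nonempty but $S_\epsilon\cap B_r$ is empty. The convex set $B_r$ then lies outside the sphere. Let $\theta_*$ be its point of least norm, and put $\epsilon'=\|\theta_*\|$. Then
$$\Theta(\epsilon,r)=\Theta(\epsilon',r),\qquad S_{\epsilon'}\cap B_r=\{\theta_*\}.$$
The contraction $\Pi$ fixes every prediction, so it maps $B_r$ into itself, and hence $\Pi\theta_*=\theta_*$. Theorems 1 and 2 therefore apply to the feasible pair $(\epsilon',r)$, with $N_p=\sqrt p/\|\theta_*\|^2$.

**One prediction.** The oracle rate is thus $\sqrt d/\epsilon^2$ if $\gamma_*/\epsilon\le d^{-1/4}$, is $\gamma_*^{-2}$ if $\gamma_*/\epsilon\ge d^{-1/4}$, and is $\|\theta_*\|^{-2}$ in the disjoint case. These rates decrease in the order listed and agree where the regimes meet. For $d\ge2$ this is Theorem 1 of [K]. The case $d=1$ is noted in Appendix B.

## 3 The oracle rate

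The alternative contains a slice of the sphere, and a single direction detects the whole alternative as well as it detects that slice. The proof is in Appendix C.

**Lemma 1.** *Let $k<d$, let $(\epsilon,r)$ be feasible, and write $\gamma=\gamma_*(\epsilon,r)$. There is a unit vector $v\in W$ such that*
$$\{\theta\in S_\epsilon:\Pi\theta=\gamma v\}\ \subseteq\ \Theta(\epsilon,r)\ \subseteq\ \{\theta:|\langle\theta,v\rangle|\ge\gamma\}.$$

*Proof of Theorem 1.* For the upper bound, use the second inclusion and Proposition 1 with $M=vv^T$. For the lower bound, use the first inclusion and Proposition 2 with $p=1$ and $v_1=v$. ∎

## 4 Adapting to orthogonal predictions

The direction $v$ depends on $(\epsilon,r)$, but it always lies in $W$. An adaptive test can therefore use all of $W$.

*Proof of Theorem 2.* By Lemma 1, every $\theta\in\Theta(\epsilon,r)$ satisfies $\|\Pi\theta\|\ge|\langle\theta,v\rangle|\ge\gamma_*(\epsilon,r)$. Apply Proposition 1 with $M=\Pi$, for which $\operatorname{Tr}M^2=m$. This test does not depend on $(\epsilon,r)$. ∎

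### 4.1 Optimality of the adaptive rate

The next lemma computes $\gamma_*$ when the radii are the exact errors of the predictions. It is proved in Appendix D.

**Lemma 2.** *Let $\theta\in S_\epsilon$ and $r'_i=\|\theta-\hat\theta_i\|$. If $\Pi\theta$ is a nonnegative combination of the predictions, then $\gamma_*(\epsilon,r')=\|\Pi\theta\|$.*

*Proof of Theorem 3.* Put $\epsilon=\tilde\epsilon(r)$ and $\gamma=\gamma_*(\epsilon,r)$. Take any $\theta\in S_\epsilon$ such that $\Pi\theta$ has norm $\gamma$ and is a nonnegative combination of the predictions. With $r'$ as in Lemma 2, Property 1 gives $\tilde\epsilon(r')=\epsilon$. Hence $\theta\in\Theta(\epsilon,r')\subseteq\Theta(\tilde\epsilon)$. Now apply Proposition 2 with $p=m$ and $v_i=\hat\theta_i/\|\hat\theta_i\|$. ∎

## 5 Adapting to arbitrary predictions

Let $\hat U$ have columns $\hat\theta_i/\|\hat\theta_i\|$, and put $M=\hat U\hat U^T/\|\hat U\|_{\rm op}^2$. In the terminology of [K], $\theta^TM\theta$ is the squared norm of the intrinsic projection of $\theta$, and $\operatorname{Tr}M^2$ is the intrinsic dimension. Proposition 1 directly gives one valid test that is powerful on $\Theta(\epsilon,r)$ whenever
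$$n\ge C\left(\frac{\sqrt{\operatorname{Tr}M^2}}{\inf_{\theta\in\Theta(\epsilon,r)}\theta^TM\theta}\wedge\frac{\sqrt d}{\epsilon^2}\right).\tag{1}$$

Theorem 5 of [K] states this bound with the infimum replaced by
$$\tilde\gamma_*^2(\epsilon,r)=\inf_{\theta\in S_\epsilon\cap B_r}\theta^TM\theta,$$
and its proof equates the two infima. Under the assumptions of Theorem 2 they are equal, by Lemma 1. In general the replacement is not allowed, so (1) should be read as a corrected form of that theorem. Appendix E gives the counterexample.

**Lemma 3.** *For all $C_1,C_2>0$ and every $n$, there are a dimension $d$ and $m\le d/2$ predictions for which $\Theta(\tilde\epsilon)$ is not testable, where*
$$\tilde\epsilon(r)=C_2\inf\left\{\epsilon:(\epsilon,r)\text{ is feasible and }n\ge C_1\left(\frac{\sqrt{\operatorname{Tr}M^2}}{\tilde\gamma_*^2(\epsilon,r)}\wedge\frac{\sqrt d}{\epsilon^2}\right)\right\}.$$

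## 6 Discussion

The proof locates the cost of adaptation. With known accuracies, the hard alternatives project to a single point of $W$. Under Property 1, their projections fill a spherical section of the cone generated by the predictions.

In Theorem 3, orthogonality serves only to supply $m$ orthonormal vectors in that cone. The same proof gives the lower bound $cN_p$ for any predictions with $k\le d/2$ whose cone contains $p$ orthonormal vectors. We do not determine the sharp adaptive rate for a general cone.

# Supplementary material

## A The general upper bound (Proposition 1)

Put
$$q=\operatorname{Tr}M^2\ge1,\qquad \mu=n\theta^TM\theta,\qquad T=nX^TMX-\operatorname{Tr}M.$$
The square of an $\mathcal N(\nu,1)$ variable has mean $1+\nu^2$ and variance $2+4\nu^2$. Diagonalizing $M$, whose eigenvalues lie in $[0,1]$, gives
$$E_\theta T=\mu,\qquad \operatorname{Var}_\theta T\le2q+4\mu .$$

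Reject when $T>2\sqrt{q/\alpha}$. By Chebyshev's inequality, the type-I error is at most $\alpha/2$. If $\mu\ge C\sqrt q$, the threshold is at most $\mu/2$, so the type-II error is at most
$$\frac{2q+4\mu}{(\mu/2)^2}\le\frac8{C^2}+\frac{16}C<\beta .$$
Run this test for both $M$ and $I_d$, and reject if either rejects. ∎

## B The general lower bound (Proposition 2)

**Second moment.** Given a prior on $\Theta$, let $L$ be the prior average of
$$\frac{dP_\theta}{dP_0}=\exp\big(n\langle\theta,X\rangle-n\|\theta\|^2/2\big).$$
By Cauchy–Schwarz, a valid test $\psi$ has average power
$$E_0[L\psi]=E_0\psi+E_0\big[(L-1)(\psi-\tfrac12)\big]\le\alpha+\tfrac12\sqrt{\operatorname{Var}_0L}.\tag{B.1}$$
Thus $\Theta$ is not testable if $\operatorname{Var}_0L\le(1-\alpha-\beta)^2=24c$.

**The prior.** Given $\ell\ge1$ orthonormal vectors and a length $t\ge0$, let $s=\lfloor\sqrt\ell\rfloor\ge\sqrt\ell/2$. Arrange $s^2$ of the vectors in an $s\times s$ array $(e_{ij})$. Choose one entry from each row, uniformly and independently, and let $\xi$ be $t/\sqrt s$ times their sum. Then $\xi$ is a nonnegative combination of the vectors, and $\|\xi\|=t$.

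Put $b=t\sqrt{n/s}$ and $Z_{ij}=\sqrt n\langle X,e_{ij}\rangle$. Under $P_0$ the $Z_{ij}$ are independent standard normals. The likelihood ratio of this prior is
$$\prod_{i=1}^s\left(\frac1s\sum_{j=1}^se^{bZ_{ij}-b^2/2}\right).$$
Each exponential has mean $1$ and variance $e^{b^2}-1$. By independence, the second moment of the product is exactly
$$\left(1+\frac{e^{b^2}-1}s\right)^s\le\exp\big(e^{b^2}-1\big).\tag{B.2}$$

**Conclusion.** Suppose that $n\gamma^2\le c\sqrt p$ and $n\epsilon^2\le c\sqrt d$. Draw $\xi$ from $v_1,\dots,v_p$ with length $\gamma$. Independently, draw $\xi'$ from an orthonormal basis of $W^\perp$ with length $\sqrt{\epsilon^2-\gamma^2}$. By hypothesis, $\theta=\xi+\xi'$ lies in $\Theta$.

Since $b^2\le2nt^2/\sqrt\ell$ and $\dim W^\perp\ge d/2$, both draws have $b^2\le3c$. The likelihood ratio $L$ for $\theta$ is the product of those for $\xi$ and $\xi'$, which are independent under $P_0$. Using (B.2) and $e^x\le1+2x$ on $[0,1]$, we get
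$$E_0L^2\le\exp\big(2(e^{3c}-1)\big)\le e^{12c}\le1+24c .$$
Hence $\Theta$ is not testable. ∎

*Remark.* Theorem 1 also holds for $d=1$, where $N_1=\epsilon^{-2}$. Proposition 1 gives the upper bound. If $n\epsilon^2\le c$, a point mass in $S_\epsilon\cap B_r$ has $\operatorname{Var}_0L=e^{n\epsilon^2}-1\le2c$, which gives the lower bound.

## C The geometry of known accuracies (Lemma 1)

Expanding the square shows that $\theta\in B_r$ if and only if
$$2\langle\theta,\hat\theta_i\rangle\ge\|\theta\|^2+\|\hat\theta_i\|^2-r_i^2\quad\text{for all }i .$$
Let $K$ be the polyhedron obtained by writing $\epsilon^2$ in place of $\|\theta\|^2$. Then
$$K\cap S_\epsilon=B_r\cap S_\epsilon,\qquad\Theta(\epsilon,r)\subseteq K,\qquad\theta\in K\iff\Pi\theta\in K .$$

Let $a$ be the point of $K$ of least norm. Feasibility gives $\|a\|\le\epsilon$, and $\Pi a\in K$ gives $a\in W$. Every $\theta\in S_\epsilon$ with $\Pi\theta=a$ lies in $K$, hence in $B_r$, and such points exist because $k<d$. Moreover, every $\theta\in K$ has $\|\Pi\theta\|\ge\|a\|$. Therefore $\|a\|=\gamma$. Writing $a=\gamma v$ with a unit vector $v\in W$ gives the first inclusion.

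For $\theta\in K$, the function $t\mapsto\|a+t(\theta-a)\|^2$ on $[0,1]$ is minimized at $0$. Its derivative there is nonnegative, so $\langle\theta,a\rangle\ge\|a\|^2$. This gives the second inclusion if $\gamma>0$. If $\gamma=0$, that inclusion is trivial. ∎

## D The geometry of exact accuracies (Lemma 2)

The set $S_\epsilon\cap B_{r'}$ contains $\theta$. Let $x$ be any point of it. Since $\|x\|=\|\theta\|$ and $\|x-\hat\theta_i\|\le\|\theta-\hat\theta_i\|$, we have $\langle x,\hat\theta_i\rangle\ge\langle\theta,\hat\theta_i\rangle$ for all $i$. Summing with the nonnegative coefficients of $\Pi\theta$ gives
$$\langle\Pi x,\Pi\theta\rangle\ge\|\Pi\theta\|^2.$$
By Cauchy–Schwarz, $\|\Pi x\|\ge\|\Pi\theta\|$. ∎

## E A counterexample for arbitrary predictions (Lemma 3)

Let $d=2m$ and let $e_0,\dots,e_m$ be orthonormal. Put
$$\delta=\sqrt{3C_1/n},\qquad h=\max(5,C_2)\,\delta,\qquad u_j=\frac{e_0+e_j}{\sqrt2},\qquad\hat\theta_j=hu_j .$$
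The matrix $\hat U^T\hat U$ has one eigenvalue $(m+1)/2$ and $m-1$ eigenvalues $1/2$. Hence
$$\operatorname{Tr}M^2=1+\frac{m-1}{(m+1)^2}\le2,\qquad u_j^TMu_j=\frac{m+3}{2(m+1)}\ge\frac12 .$$

Fix $j$, and let $r_j=h-\delta$ and $r_i=2h$ for $i\ne j$. The $j$th ball touches $S_\delta$ only at $\delta u_j$, and the other balls contain all vectors of norm at most $h$. Thus $S_\delta\cap B_r=\{\delta u_j\}$ and $\tilde\gamma_*^2(\delta,r)\ge\delta^2/2$. Since $2\sqrt2<3$, it follows that $\tilde\epsilon(r)\le C_2\delta\le h$. Also,
$$\|he_j-\hat\theta_j\|=h\sqrt{2-\sqrt2}<\tfrac45h\le r_j .$$

So $he_j\in\Theta(\tilde\epsilon)$ for each $j=1,\dots,m$. The uniform prior on these points has $\operatorname{Var}_0L=(e^{nh^2}-1)/m$, and $nh^2$ does not depend on $m$. By (B.1), $\Theta(\tilde\epsilon)$ is not testable once $m$ is large. ∎

## References

Addario-Berry, L., Broutin, N., Devroye, L. and Lugosi, G. (2010). On combinatorial testing problems. *Annals of Statistics* 38, 3063–3092.

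Baraud, Y. (2002). Non-asymptotic minimax rates of testing in signal detection. *Bernoulli* 8, 577–606.

Ghosh, S., Guo, Y., Weng, H. and Maleki, A. (2025). Signal-to-noise ratio aware minimax analysis of sparse linear regression. arXiv:2501.13323.

Goldenshluger, A., Juditsky, A. and Nemirovski, A. (2015). Hypothesis testing by convex optimization. *Electronic Journal of Statistics* 9. arXiv:1311.6765.

Ingster, Yu. I. and Suslina, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer.

Johnstone, I. M. (2019). *Gaussian Estimation: Sequence and Wavelet Models.* Book draft.

[K] Kania, L., Chakraborty, A., Kennedy, E., Wasserman, L. and Balakrishnan, S. (2026). Optimal inference with black-box predictions. arXiv:2608.10155.

Laurent, B., Loubes, J.-M. and Marteau, C. (2012). Non asymptotic minimax rates of testing in signal detection with heterogeneous variances. *Electronic Journal of Statistics* 6, 91–122.

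Wei, Y., Wainwright, M. J. and Guntuboyina, A. (2019). The geometry of hypothesis testing over convex cones: generalized likelihood ratio tests and minimax radii. *Annals of Statistics* 47. arXiv:1703.06810.
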